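# Expander Walks Fool Symmetric Functions: A Short Proof via Runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Label the vertices of a $\lambda$-expander evenly with an alphabet $\Sigma$ and read the labels along a random walk. Jeronimo, Mittal and Roy [RANDOM'25] used Fourier analysis on groups to prove that the resulting string $O(|\Sigma|\lambda)$-fools every symmetric function. We prove their theorem with two short lemmas and a geometric series, using no Fourier analysis. The argument also gives more:

- Every $\lambda$-expander $O(\sqrt{|\Sigma|}\,\lambda)$-fools symmetric functions. Their proof of this rate requires a Cayley graph.
- Over a $D$-quasirandom group $G$, their bound of $O\big(\frac{\sqrt{|G|}}{D}\lambda\big)$ for symmetric class functions holds without any algebraic assumption on the expander.
- Relative to the $L^2$ norm of the function, the square-root dependence on $|\Sigma|$ is optimal.

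The idea is to expand the density of the walk, rather than the test function.

## 1 Introduction

A walk on an expander is a standard cheap substitute for independent samples [Vad12], and one would like to know which tests can detect the substitution. Let $X$ be a $\lambda$-expander on a vertex set $V$, and let $\Sigma$ be an alphabet of size $q$. Fix an *unbiased* labeling $\varphi:V\to\Sigma$, meaning that each letter is used equally often. The error of the $n$-vertex random walk on a test $f:\Sigma^n\to\mathbb C$ is

$$
\mathcal E_X(f)=\mathbb E_{\vec x\sim \mathrm{RW}_n}\big[f(\varphi(x_1),\dots,\varphi(x_n))\big]-\mathbb E_{y\sim\Sigma^n}[f(y)].
$$

We consider *symmetric* tests, which ignore the order of their inputs. Following the work of Guruswami and Kumar [GK21] on the two-state sticky walk, Cohen, Peri and Ta-Shma [CPT21] showed that expander walks fool all symmetric tests when $q=2$. This was extended to biased labelings in [CMPPT22, GV22]. For general alphabets, Golowich and Vadhan [GV22] bounded the error on bounded tests by $q^{O(q)}\lambda$. Jeronimo, Mittal and Roy then made the dependence on $q$ linear.

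**Theorem 1.1** ([JMR25, Theorem 1.3]). *If $\lambda<\frac1{16eq}$, then every symmetric $f:\Sigma^n\to\mathbb C$ satisfies*

$$|\mathcal E_X(f)|\le 32e\lambda q\cdot\|f\|_2 .$$

Theirs is the only proof of this theorem that we know of. It puts a group structure on $\Sigma$ and splits $f$ into Fourier levels. It bounds the walk average of each basis element in terms of the gaps in its support, through a coupled recurrence for means and second moments. It sums these bounds over supports with a combinatorial lemma from [CPT21]. Finally, it converts the $\ell_1$ Fourier mass of each level to $\ell_2$ mass.

### 1.1 Our Results

#### Fooling symmetric functions

Our main contribution is a short, self-contained proof of the following strengthening of Theorem 1.1.

**Theorem 1.2** (Fooling symmetric functions). *Let $X$ be a $\lambda$-expander with an unbiased labeling by $q$ letters, and suppose that $\varepsilon:=\lambda\sqrt q<1/3$. Then every symmetric $f:\Sigma^n\to\mathbb C$ satisfies*

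$$|\mathcal E_X(f)|\le\frac{\sqrt2\,\varepsilon}{1-3\varepsilon}\cdot\|f\|_2 .$$

When $\varepsilon\le1/6$, the right side is at most $3\lambda\sqrt q\,\|f\|_2$. The hypothesis of Theorem 1.1 forces $\varepsilon<1/6$, so that theorem follows. It also follows that symmetric tests with values in $[0,1]$ have error at most $6\lambda\sqrt q$ for every $\lambda$, since this is trivial when $\varepsilon>1/6$.

In [JMR25, Theorem 4.5], Theorem 1.1 is obtained by summing the estimates $|\mathcal E_X(f_k)|\le(16e\lambda q)^{k/2}\|f\|_2$ for the Fourier levels $f_k$ of $f$. We do not need these estimates, but we recover them in Proposition 4.2.

#### Class functions and a lower bound

The same proof handles biased labelings (Theorem 5.1). Using conjugacy classes as labels then extends the bound of [JMR25, Proposition 5.5] for quasirandom groups from "pseudo Cayley" graphs to all expanders (Corollary 5.2). Proposition 6.1 shows that the order $\lambda\sqrt q$ in Theorem 1.2 is best possible.

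### 1.2 Proof techniques

**Cutting the walk into runs.** Write the transition matrix as $J+R$, where $J$ jumps to a uniform vertex and $R$ has norm at most $\lambda$. Choosing $J$ or $R$ at each step expands the density of the label string as a sum. Each term factors over the runs of consecutive $R$'s, and each $R$ costs a factor of $\lambda\sqrt q$ in the $L^2$ norm.

**Moving the endpoints.** A term with $b$ runs has mean zero in each of the $2b$ variables at the ends of its runs. Moving these variables to other positions gives roughly $n^{2b}$ orthogonal copies of the term. A symmetric $f$ correlates equally with all of them, so each correlation gains a factor of roughly $n^{-b}$. This cancels the roughly $n^b$ ways of placing the runs, and a geometric series remains.

**Relation to earlier arguments.** The splitting $J+R$ is standard [Vad12]. Expansions of this kind are used for moments by Rao and Regev [RR17] and for parities in [CPT21]. Our Lemma 4.1 is a basis-free relative of the Parseval bound $|\hat f(S)|\le\binom n{|S|}^{-1/2}\|f\|_2$ for symmetric $f$. Playing that bound against a count of placements is the idea of [CPT21], and [JMR25] follows it. Han and Niles-Weed [HN24] expand a likelihood ratio to obtain $L^2$ bounds independent of $n$ for a different model, permutation mixtures.

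What we add is to bound a whole run at once and to use cancellation only at its two endpoints. This removes the need for a basis, for levels and for any record of gaps. It also avoids the passage from $\ell_1$ to $\ell_2$, which is where the extra factor $\sqrt q$ was lost.

## 2 Preliminaries

### 2.1 Inner products and norms

On $\mathbb R^V$ we use the inner product $\langle u,v\rangle=\mathbb E_{x\sim V}[u(x)v(x)]$ and its norm $\|\cdot\|$, so the all-ones vector $\mathbf 1$ has norm one. For $g:\Sigma^n\to\mathbb C$ we write $\|g\|_2^2=\mathbb E_y|g(y)|^2$. Except in Section 5, averages over letters and strings are uniform.

### 2.2 Random walks on expander graphs

The graph $X$ is regular and undirected, with loops and multiple edges allowed, and $A$ is its normalized adjacency matrix. A sample $(x_1,\dots,x_n)\sim\mathrm{RW}_n$ starts at a uniform vertex and takes $n-1$ steps according to $A$.

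Put $Jv=\langle\mathbf 1,v\rangle\mathbf 1$ and $R=A-J$. For every $v\in\mathbb R^V$,

$$
R\mathbf 1=0,\qquad \langle\mathbf 1,Rv\rangle=0,\qquad \|Rv\|\le\lambda\|v\|. \tag{1}
$$

The equalities hold by regularity, and the inequality is the definition of a $\lambda$-expander.

### 2.3 Label matrices

For $a\in\Sigma$, let $D_a$ be the diagonal matrix whose entry at $x$ is $q$ if $\varphi(x)=a$ and $0$ otherwise.

**Fact 2.1.** *For every $v\in\mathbb R^V$:*

- *(i) $\mathbb E_a D_a=I$, and $\langle\mathbf 1,D_a\mathbf 1\rangle=1$ for each $a$.*
- *(ii) $\mathbb E_a\langle\mathbf 1,D_av\rangle^2\le\|v\|^2$.*
- *(iii) $\mathbb E_a\|D_av\|^2=q\|v\|^2$.*

*Proof.* Over a random $a$, each diagonal entry of $D_a$ has mean $1$ and second moment $q$. This gives the first part of (i), and (iii). Since $\varphi$ is unbiased, $\langle\mathbf 1,D_av\rangle$ is the average of $v$ over $\varphi^{-1}(a)$. This gives the rest of (i), and (ii) follows by Jensen's inequality. ∎

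## 3 Expander Walks and Runs

The density of the label string with respect to the uniform distribution is

$$
p(y):=q^n\Pr_{\vec x\sim\mathrm{RW}_n}\big[\varphi(x_i)=y_i\text{ for all }i\big]=\langle\mathbf 1,\;D_{y_1}AD_{y_2}A\cdots AD_{y_n}\mathbf 1\rangle .
$$

We think of the $i$-th copy of $A$ as *step* $i$, joining *positions* $i$ and $i+1$. For $T\subseteq[n-1]$, let $p_T(y)$ be the same expression with $A$ replaced by $R$ at the steps in $T$ and by $J$ at the other steps. Then $p=\sum_Tp_T$, and $p_\emptyset=1$ by Fact 2.1(i). Hence

$$
\mathcal E_X(f)=\sum_{T\ne\emptyset}\mathbb E[f\,p_T]. \tag{2}
$$

A *run* of $T$ is a maximal set of consecutive steps in $T$. A run of $\ell$ steps covers $\ell+1$ positions. The first and last of these are its *endpoints*, and the others are *interior*. Different runs cover disjoint positions. So if $T$ has $t$ steps and $b$ runs, it has $2b$ endpoints and $t-b$ interior positions.

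**Definition 3.1.** A function $g:\Sigma^n\to\mathbb R$ is *$T$-centered* if it depends only on the positions covered by $T$, and averaging over the letter at any one endpoint makes it identically zero.

For $\ell\ge1$, define

$$h_\ell(a_0,\dots,a_\ell)=\langle\mathbf 1,\;D_{a_0}RD_{a_1}R\cdots RD_{a_\ell}\mathbf 1\rangle .$$

**Lemma 3.2** (Runs). *If the runs of $T$ have lengths $\ell_1,\dots,\ell_b$, then $p_T$ is $T$-centered and $\|p_T\|_2=\prod_j\|h_{\ell_j}\|_2$. Moreover, $\|h_\ell\|_2\le(\lambda\sqrt q)^\ell$.*

*Proof.* For any matrices $P,Q$ we have $\langle\mathbf 1,PJQ\mathbf 1\rangle=\langle\mathbf 1,P\mathbf 1\rangle\langle\mathbf 1,Q\mathbf 1\rangle$, so $p_T$ factors at every $J$. An uncovered position $i$ contributes $\langle\mathbf 1,D_{y_i}\mathbf 1\rangle=1$. A run covering positions $i,\dots,i+\ell$ contributes $h_\ell(y_i,\dots,y_{i+\ell})$. The factors involve disjoint variables, so their norms multiply.

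Averaging $h_\ell$ over $a_0$ or over $a_\ell$ turns the corresponding $D$ into $I$. This puts an $R$ next to $\mathbf 1$, which gives zero by (1). So $p_T$ is $T$-centered.

Finally, (1) and Fact 2.1(iii) give $\mathbb E_a\|RD_av\|^2\le\lambda^2q\|v\|^2$ for every $v$. Apply Fact 2.1(ii) to $a_0$, and then this inequality to $a_1,\dots,a_\ell$ in turn:

$$\|h_\ell\|_2^2\le\mathbb E\,\|RD_{a_1}\cdots RD_{a_\ell}\mathbf 1\|^2\le(\lambda^2q)^\ell. \qquad ∎$$

## 4 Fooling Symmetric Functions

### 4.1 The main bound

Symmetry enters only through the next lemma.

**Lemma 4.1** (Moving the endpoints). *Let $T$ have $t$ steps and $b\ge1$ runs. If $f$ is symmetric and $g$ is $T$-centered, then*

$$\binom{n-t}{b}\,\big|\mathbb E[fg]\big|\le\frac{2^b}{\sqrt2}\,\|f\|_2\,\|g\|_2 .$$

*Proof.* There are $M=\binom{n-t+b}{2b}$ sets $B\subseteq[n]$ of size $2b$ that avoid the interior positions. For each one, choose a permutation of $[n]$ that fixes every interior position and carries the endpoints onto $B$. Let $g_B$ be $g$ with its variables moved by this permutation. Then $\|g_B\|_2=\|g\|_2$, and $\mathbb E[fg_B]=\mathbb E[fg]$ because $f$ is symmetric.

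The functions $g_B$ are pairwise orthogonal. Indeed, if $i\in B\setminus B'$, then $g_B$ averages to zero over $y_i$, while $g_{B'}$ does not depend on $y_i$. By Cauchy–Schwarz,

$$M\,\big|\mathbb E[fg]\big|=\Big|\mathbb E\Big[f\sum_Bg_B\Big]\Big|\le\sqrt M\,\|f\|_2\,\|g\|_2 .$$

The lemma follows because

$$\binom{n-t}{b}^2\le\binom{n-t+b}{b}\binom{n-t}{b}=M\binom{2b}{b}\le M\cdot\frac{4^b}{2}.$$

The two sides of the middle equality count ordered pairs of disjoint $b$-subsets of a set of size $n-t+b$. ∎

**Proof of Theorem 1.2.** Group the sets $T$ in (2) by their run lengths $(\ell_1,\dots,\ell_b)$, read from left to right, and put $t=\sum_j\ell_j$. The $n-1-t$ steps outside $T$ leave $n-t$ slots before, between and after them, and the runs occupy $b$ distinct slots. So each group has exactly $\binom{n-t}{b}$ members.

By Lemmas 3.2 and 4.1, the whole group contributes at most $\frac{2^b}{\sqrt2}\|f\|_2\prod_j\|h_{\ell_j}\|_2$ in absolute value. Summing over $b$ and the lengths gives

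$$
|\mathcal E_X(f)|\le\frac{\|f\|_2}{\sqrt2}\sum_{b\ge1}\Big(2\sum_{\ell\ge1}\|h_\ell\|_2\Big)^b . \tag{3}
$$

Since $\|h_\ell\|_2\le\varepsilon^\ell$ and $\varepsilon<1/3$, the outer sum is at most $\sum_{b\ge1}\big(\frac{2\varepsilon}{1-\varepsilon}\big)^b=\frac{2\varepsilon}{1-3\varepsilon}$. ∎

This completes the proof of Theorems 1.1 and 1.2. The rest of the paper contains complements.

### 4.2 Individual levels

Let $\mathbb E_i$ average over the $i$-th letter. For $S\subseteq[n]$, put

$$L_S=\prod_{i\in S}(I-\mathbb E_i)\prod_{i\notin S}\mathbb E_i .$$

These are mutually orthogonal projections. The *level-$k$ part* of $g$ is $g_k=\sum_{|S|=k}L_Sg$. When $\Sigma$ is a group, this agrees with the $k$-th Fourier level of [JMR25], because nontrivial irreducible representations have mean zero.

**Proposition 4.2.** *If $\lambda\le1/2$, $f$ is symmetric and $k\ge2$, then $|\mathcal E_X(f_k)|\le(12\lambda q)^{k/2}\|f_k\|_2$.*

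The proof in [JMR25] also needs $\lambda<1/2$, through its Lemma 4.4. Some such restriction is necessary, as Section 6 shows.

*Proof.* The function $f_k$ is symmetric, and $\mathbb E[f_k\,p_T]=\mathbb E[f_k\,(p_T)_k]$. The function $(p_T)_k$ is $T$-centered, since each $L_S$ commutes with each $\mathbb E_i$. We bound its norm when $T$ has $t$ steps and $b\ge1$ runs.

We have $L_Sp_T=0$ unless $S$ consists of all the endpoints and some interior positions. At most $2^t$ sets $S$ qualify, and none has size $k$ unless $2b\le k\le t+b\le2t$.

Applying $L_S$ to $p_T$ replaces $D_{y_i}$ by $D_{y_i}-I$ for $i\in S$, and by $I$ for $i\notin S$. Fact 2.1 gives $\mathbb E_a\|(D_a-I)v\|^2=(q-1)\|v\|^2$, and $J$ is a contraction. Using $|\langle\mathbf 1,v\rangle|\le\|v\|$ and then removing the matrices from left to right, we get $\|L_Sp_T\|_2\le q^{k/2}\lambda^t$ for $|S|=k$.

Thus $(p_T)_k$ vanishes unless $b\le k/2\le t$, and in that case orthogonality gives

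$$\|(p_T)_k\|_2\le2^{t/2}q^{k/2}\lambda^t\le(2\lambda q)^{k/2}\,2^{-t/2}.$$

Now group the sets $T$ and apply Lemma 4.1 as in the proof of (3):

$$|\mathcal E_X(f_k)|\le(2\lambda q)^{k/2}\,\|f_k\|_2\sum_{b=1}^{\lfloor k/2\rfloor}\Big(2\sum_{\ell\ge1}2^{-\ell/2}\Big)^b .$$

The quantity in parentheses is $2+2\sqrt2<5$, and $\sum_{b=1}^r5^b\le6^r$ by the binomial theorem. ∎

## 5 Biased Labelings and Class Functions

Let $\varphi$ now be any surjective labeling, and let $\mu(a)$ be the fraction of vertices labeled $a$. In this section, independent letters are drawn from $\mu$, including in the definitions of $\mathcal E_X(f)$ and $\|f\|_2$.

**Theorem 5.1.** *Let $K=1/\min_a\mu(a)$. If $\lambda\sqrt K<1/3$, then every symmetric $f$ satisfies*

$$|\mathcal E_X(f)|\le\frac{\sqrt{2(q-1)}\;\lambda}{1-3\lambda\sqrt K}\cdot\|f\|_2 .$$

*Proof.* Give $D_a$ the entry $1/\mu(a)$ in place of $q$ at the vertices labeled $a$. The matrix formula for $p$ then gives the density with respect to $\mu^n$, and parts (i) and (ii) of Fact 2.1 hold with the same proof. The derivation of (3) did not use part (iii), and Lemma 4.1 needs only that the letters are independent and identically distributed. So (3) remains valid.

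The entry of $D_a$ at $x$ now has second moment $1/\mu(\varphi(x))$. This is at most $K$, and its average over $x$ is $q$. Therefore

$$\mathbb E_a\|D_av\|^2\le K\|v\|^2\qquad\text{and}\qquad\mathbb E_a\|D_a\mathbf 1-\mathbf 1\|^2=q-1 .$$

In the last display of the proof of Lemma 3.2, use the first estimate for $a_1,\dots,a_{\ell-1}$. Use the second for $a_\ell$, which is allowed because $RD_a\mathbf 1=R(D_a\mathbf 1-\mathbf 1)$. This yields $\|h_\ell\|_2\le\lambda\sqrt{q-1}\,(\lambda\sqrt K)^{\ell-1}$. Since $q\le K$, both series in (3) converge, and

$$|\mathcal E_X(f)|\le\frac{\sqrt{2(q-1)}\;\lambda\,\|f\|_2}{1-\lambda\sqrt K-2\lambda\sqrt{q-1}}\le\frac{\sqrt{2(q-1)}\;\lambda\,\|f\|_2}{1-3\lambda\sqrt K}. \qquad ∎$$

A finite group $G$ is *$D$-quasirandom* if all its nontrivial irreducible representations have dimension at least $D$. A *class function* on $G^n$ depends only on the conjugacy classes of its $n$ inputs.

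**Corollary 5.2.** *Let $G$ be $D$-quasirandom, and let $X$ be any $\lambda$-expander with an unbiased $G$-labeling and $\lambda\le\frac1{6\sqrt{|G|}}$. Then every symmetric class function $f:G^n\to\mathbb C$ satisfies*

$$|\mathcal E_X(f)|\le3\,\frac{\sqrt{|G|}}{D}\,\lambda\cdot\|f\|_2 .$$

*Proof.* Replace each label by its conjugacy class. This changes neither $\mathcal E_X(f)$ nor $\|f\|_2$, and it gives $K=|G|$. The number $q$ of classes equals the number of irreducible representations, whose squared dimensions sum to $|G|$ [Ser77, Chapter 2]. Hence $q-1\le|G|/D^2$, and Theorem 5.1 gives the claim. ∎

No range of $\lambda$ is stated in [JMR25, Proposition 5.5], but its proof sums a geometric series that requires $\lambda=O(1/|G|)$.

## 6 A Lower Bound for Symmetric Functions

The example is the $q$-ary version of the sticky walk of [GK21]. Its binary version was used for lower bounds in [GV22].

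**Proposition 6.1.** *For all $q,n\ge2$ and every rational $\lambda\in[0,1]$, there are a $\lambda$-expander $X$ with an unbiased labeling and a symmetric $f\ne0$ such that*

$$\mathcal E_X(f)\ge\sqrt{2(q-1)(1-1/n)}\;\lambda\cdot\|f\|_2 .$$

*Proof.* Take $V=\Sigma$ with the identity labeling, and let $A=\lambda I+(1-\lambda)J$. Since $\lambda$ is rational, this is the normalized adjacency matrix of a regular multigraph, and $R=\lambda(I-J)$ has norm $\lambda$. Let

$$f(y)=\sum_{i<j}\big(q\cdot 1_{\{y_i=y_j\}}-1\big).$$

Each summand has squared norm $q-1$ and averages to zero over either of its variables. So the summands are orthogonal, $\mathbb E f=0$, and $\|f\|_2^2=(q-1)\binom n2$.

Since $A^d=\lambda^dI+(1-\lambda^d)J$, the $(i,j)$ summand has mean $(q-1)\lambda^{j-i}\ge0$ under the walk. Keeping only the pairs with $j=i+1$ gives $\mathcal E_X(f)\ge(q-1)(n-1)\lambda$, which is the claim. ∎

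Thus, for unbiased labelings, the leading coefficient $\sqrt{2(q-1)}$ in Theorem 5.1 is optimal as $\lambda\to0$ and $n\to\infty$. In this example $f=f_2$, and $\mathcal E_X(f)/\|f\|_2$ tends to $\sqrt{2(q-1)}\,\lambda/(1-\lambda)$ as $n\to\infty$. So Proposition 4.2 cannot hold for $\lambda$ close to $1$.

## Appendix: Matrix-Valued Product Functions

Our proof bypasses the tensor estimate [JMR25, Theorem 3.1]. That estimate has other uses, so we record that it also follows from the splitting $J+R$. The argument is the scalar one of [CPT21], applied to vector-valued functions.

**Proposition A.1.** *Let $k\ge2$, and for $j\in[k]$ let $f_j:V\to\mathbb C^{d_j\times d_j}$ have mean zero and satisfy $\max_x\|f_j(x)\|_{\mathrm{op}}\le1$. Let $i_1<\dots<i_k$ lie in $[n]$, and put $\Delta_j=i_{j+1}-i_j$. Then*

$$\big\|\mathbb E_{\vec x\sim\mathrm{RW}_n}[f_1(x_{i_1})\otimes\cdots\otimes f_k(x_{i_k})]\big\|_{\mathrm{op}}\le\sum_T\lambda^{\sum_{j\in T}\Delta_j},$$

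*where $T$ ranges over the subsets of $[k-1]$ that contain $1$, $k-1$, and at least one of any two consecutive elements.*

*Proof.* Let $W=\bigotimes_j\mathbb C^{d_j}$, and let $\iota:W\to L^2(V;W)$ be the isometry onto the constant functions. Let $F_j$ be the contraction of $L^2(V;W)$ that applies $f_j(x)$ to the $j$-th tensor factor at each vertex $x$. With $A$ acting on the vertex variable, the expectation equals

$$\iota^*F_1A^{\Delta_1}F_2\cdots A^{\Delta_{k-1}}F_k\,\iota .$$

Expand each $A^{\Delta_j}=J+R^{\Delta_j}$, and let $T$ record where $R^{\Delta_j}$ is chosen. Since $J=\iota\iota^*$ and $\iota^*F_j\iota=0$, only the sets $T$ in the statement survive. Each surviving term has norm at most $\prod_{j\in T}\lambda^{\Delta_j}$. ∎
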